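\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\n}{\mathbf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\vort}{vort}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Courant and Sturm theorems for the Dirichlet-Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

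\begin{abstract}
We study the zeros of the eigenfunctions and the multiplicity of the eigenvalues of the Pauli operator on a bounded plane domain with $g$ holes and Dirichlet conditions. For a magnetic field of any sign and strength, the $k$-th eigenfunction of the spin-up component has at most $2(k-1)+g$ vortices, counted with their signs. If the field is nonnegative, the $k$-th eigenvalue of this component has multiplicity at most $4k+2g-3$. Neither bound involves the flux. If the field is positive and the domain simply connected, then in the semiclassical limit all the eigenvalues below any fixed fraction of the second Landau level are simple, with no generic assumption, and the $k$-th eigenfunction has exactly $k-1$ vortices outside a boundary layer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Pauli operator $\mathscr P_h=[\sigma\cdot(-ih\nabla-A)]^2$ on a bounded domain $\Omega\subset\RR^2$, with Dirichlet conditions, describes a confined spin-$\frac12$ particle in the magnetic field $B=\partial_1A_2-\partial_2A_1$. When $B>0$, its lowest eigenvalues are exponentially small as $h\to0$. Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} found their order of magnitude on simply connected domains, assuming that the scalar potential of $B$ has a unique and non-degenerate minimum $z_{\min}$. They deduced that, for each fixed $k$, the $k$-th eigenvalue is simple when $h$ is small. Their $k$-th test function behaves like $(z-z_{\min})^{k-1}$.

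This suggests an oscillation theory, in which the rank of an eigenvalue is read from the vortices of its eigenfunction. The classical nodal arguments cannot provide one, since a magnetic eigenfunction is complex and its zeros do not in general cut the domain. The aim of this paper is to establish such a theory.

We first prove a theorem of Sturm type in the semiclassical limit. It covers about $(2\pi h)^{-1}\int_\Omega B$ eigenvalues at once and needs no assumption on the scalar potential. We then prove analogues of the theorems of Courant and Cheng, valid for every $h$ and every $k$, with bounds that depend only on $k$ and on the number of holes. All three results apply to the Dirichlet Laplacian with constant magnetic field.

\subsection{Setting}

\begin{assumption}
The open set $\Omega\subset\RR^2\simeq\CC$ is bounded, connected and smooth. Its boundary has $g+1$ components and is positively oriented. The potentials $A$ and $V$ are real and belong to $\mathscr C^\infty(\overline\Omega)$.
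\end{assumption}

We write $\n$ for the outward unit normal, $\DD$ for the unit disk, $B_0=\min_{\overline\Omega}B$, and $\wind(f,\Gamma)$ for the winding number of a non-vanishing function $f$ along $\Gamma$.

\begin{definition}
A function $u\in\mathscr C^\infty(\overline\Omega;\CC)$ vanishing on $\partial\Omega$ is \emph{regular at the boundary} if $\partial_\n u$ has no zero on $\partial\Omega$. Its \emph{vorticity} is then
\[\vort(u)=\wind(\partial_\n u,\partial\Omega)\,.\]
\end{definition}

The vorticity is gauge invariant. If the zeros of $u$ in $\Omega$ are isolated, it is the sum of their local degrees. Any eigenfunction can be made regular at the boundary by an arbitrarily small perturbation of $(A,V)$; see Section \ref{sec.mult}.

\subsection{The Dirichlet-Pauli operator}
With $\mathbf p=-ih\nabla$, we have
\[\mathscr P_h=\mathscr L_h^-\oplus\mathscr L_h^+\,,\qquad \mathscr L_h^\pm=|\mathbf p-A|^2\pm hB\,,\]
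both components being defined on $H^2(\Omega)\cap H^1_0(\Omega)$. We have $\mathscr L_h^->0$ and $\mathscr L_h^+\geq2hB_0$. Thus the eigenvalues of $\mathscr P_h$ below $2hB_0$ are those of the spin-up component $\mathscr L_h^-$. We will also consider the Dirichlet realization of
\[\mathscr H_h=|\mathbf p-A|^2+V\,.\]
Eigenvalues are listed increasingly, with multiplicity, starting from $k=1$. Those of $\mathscr P_h$ are denoted by $\lambda_k(h)$.

\subsection{Results and relations with the existing literature}

\subsubsection{Main theorems}

\begin{theorem}\label{th.sturm}
Assume that $\Omega$ is simply connected and that $B_0>0$. Fix a conformal map $F:\DD\to\Omega$ and $\eps>0$. For every large enough $K$, there exists $h_0>0$ such that the following holds for all $h\in(0,h_0)$ and all $k$ with
\[\lambda_k(h)\leq(2B_0-\eps)h\,.\]
\begin{enumerate}[\rm (i)]
\item The eigenvalue $\lambda_k(h)$ is simple.
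\item If $(u,0)$ is an associated eigenfunction, then $u$ has no zero on the curve $\Gamma_h=F(\{|z|=1-K\sqrt h\})$, and $\wind(u,\Gamma_h)=k-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{Elton}, the theorem concerns at least $(1+o(1))(2\pi h)^{-1}\int_\Omega B$ eigenvalues when $\eps<2B_0$. The threshold $2B_0$ cannot be increased (Remark \ref{rem.opt}). Simple connectedness cannot be dropped either, since the lowest eigenvalues cross on an annulus \cite{HS2,LB}.
\end{remark}

The next two theorems are not asymptotic.

\begin{theorem}\label{th.courant}
Let $h>0$ and let $\lambda$ be the $k$-th eigenvalue of $\mathscr H_h$. Assume that $\lambda>V+hB$ on $\overline\Omega$. Then every associated eigenfunction $u$ which is regular at the boundary satisfies
\[\vort(u)\leq2(k-1)+g\,.\]
For every $k\geq1$, equality is attained on a disk for some $A$ and $V$.
\end{theorem}

\begin{theorem}\label{th.cheng}
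Let $h>0$ and let $\lambda$ be the $k$-th eigenvalue of $\mathscr H_h$. Assume that $\lambda>V+h|B|$ on $\overline\Omega$. Then the multiplicity of $\lambda$ is at most
\[4k+2g-3\,,\]
and every associated eigenfunction which is regular at the boundary satisfies $|\vort(u)|\leq2(k-1)+g$.
\end{theorem}

The assumptions on $\lambda$ hold automatically in the two main examples. For $\mathscr L^-_h$ we have $V=-hB$ and $\lambda>0$. For a constant field and $V=0$ we have $\lambda>h|B|$.

\begin{corollary}
\begin{enumerate}[\rm (i)]
\item Theorem \ref{th.courant} applies to all the eigenvalues of $\mathscr L_h^-$, for all $h>0$ and all magnetic fields. So does Theorem \ref{th.cheng} if $B\geq0$.
\item Let $B>0$ be constant. For all $h>0$, the $k$-th Dirichlet eigenvalue of $|\mathbf p-A|^2$ has multiplicity at most $4k+2g-3$. If $g=0$, $\eps>0$ and $h$ is small enough, all its eigenvalues below $(3B-\eps)h$ are simple.
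\end{enumerate}
\end{corollary}

\begin{remark}
Three questions remain open. Theorem \ref{th.sturm} does not count possible zeros between $\Gamma_h$ and $\partial\Omega$. We do not claim that the constant $4$ in Theorem \ref{th.cheng} is optimal. Finally, our equality cases in Theorem \ref{th.courant} do not have $V=-hB$, so a better bound may hold for $\mathscr L_h^-$ itself.
\end{remark}

\subsubsection{Relations with the literature}
\begin{enumerate}[\rm i.]
\item The decay rate of $\lambda_1(h)$ is studied in \cite{HS1,HS2}, and in \cite{HKS} for fields that change sign. Weyl laws for exponentially small eigenvalues on closed surfaces are proved in \cite{HSV}. In \cite{BLRS}, simplicity follows from two-sided estimates of each eigenvalue, so that $h_0$ depends on $k$ and the shape of the well matters. We do not estimate the eigenvalues. For a constant field, the eigenvalues at a distance of order $h$ from the Landau levels are described by an effective boundary operator in \cite{FLRV}.

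\item Without magnetic field, bounds on multiplicities come from Courant's theorem and go back to Cheng \cite{Cheng} and Besson \cite{Besson}. Sharp bounds for plane domains were recently obtained in \cite{CLZ}, where stream functions are also used. Nodal arguments extend to vanishing fields with half-integer circulations \cite{HHOO}. For general magnetic Schr\"odinger operators, already the first eigenvalue can have arbitrarily large multiplicity \cite{CT}. Erd\H os \cite{Erdos} bounds this multiplicity in terms of $\int|B|$ and shows that it can be of that order. Hence some assumption is needed to remove the flux from Theorem \ref{th.cheng}. We know of no earlier bound on the vorticity or the multiplicity of excited states that is uniform in the field. The zeros of Dirac eigenspinors counted in \cite{Zhang} are common to both components, and are a different quantity.

\item In \cite{BLRS}, the small eigenvalues are compared with those of the embedding of a Hardy space into a weighted $L^2$ space. For such embeddings on the disk, the eigenvalues are simple and the $k$-th eigenfunction has $k-1$ zeros; see Fisher and Micchelli \cite{FM}, and Gustafsson, Putinar and Shapiro \cite{GPS}. The balayage argument of \cite{GPS} is the model for Section \ref{sec.low}. In Section \ref{sec.vort}, we add the energies of two test functions built from one holomorphic object. This device is familiar from index estimates for minimal surfaces, see for instance \cite{Ros}.
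\end{enumerate}

\subsection{Strategy of the proofs}
The eigenvalue equation is a first order system $au=v$, $a^*v=qu$, where $a$ is a Cauchy-Riemann operator. The assumption of Theorem \ref{th.courant} says that $q>0$.

A holomorphic function $f$ gives two test functions: $fu$, and the solution $w_f$ of $aw_f=\overline fv$ with Dirichlet conditions, when it exists. We cannot tell the sign of either energy, but their sum is negative unless $f$ is constant. The functions $f$ for which $w_f$ exists form the kernel of a Toeplitz operator of index $\vort(u)+1-g$. This gives Theorem \ref{th.courant}. For Theorem \ref{th.cheng}, we use the multiplicity to create zeros of $\partial_\n u$, and we push them across the boundary in both directions.

Theorem \ref{th.sturm} rests on the identity $2\partial(\overline uv)=|v|^2-q|u|^2$. At low energy, $|v|^2$ concentrates near the boundary while $q|u|^2$ avoids it. The Cauchy transform $\overline uv$ of their difference then cannot vanish between the two regions. At higher energy, $u$ is locally an edge state of the half-plane, and the stream function of $\overline uv$ prevents its amplitude from vanishing. In both cases no eigenfunction vanishes on $\Gamma_h$, which forces simplicity. The winding number is computed by deformation to a disk.

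\section{A first order system}

We write $\partial=\partial_z$, $\db=\partial_{\overline z}$ and
\[\psi=-\tfrac ih(A_1+iA_2)\,,\qquad a=2\db+\psi\,,\qquad a^*=-2\partial+\overline\psi\,,\qquad b=2\re\partial\psi=B/h\,.\]
Then $aa^*-a^*a=2b$ and $\mathscr L_h^-=h^2a^*a$. Thus
\[\mathscr H_h-\lambda=h^2(a^*a-q)\,,\qquad q=h^{-2}(\lambda-V-hB)\,.\]
Every smooth pair $(\psi,q)$ with $q$ real arises in this way. On $H^1_0(\Omega)$, we let
\[Q(w)=Q_{\psi,q}(w)=\int_\Omega\left(|aw|^2-q|w|^2\right).\]
The \emph{index} $n$ of $Q$ is its number of negative eigenvalues. If $\lambda$ is the $k$-th eigenvalue of $\mathscr H_h$, then $n\leq k-1$. A \emph{zero mode} is a non-trivial solution of
\begin{equation}\label{eq.system}
au=v\,,\qquad a^*v=qu\,,\qquad u|_{\partial\Omega}=0\,.
\end{equation}
Since $\|aw\|^2=\|a^*w\|^2-2\int b|w|^2$ on $H^1_0(\Omega)$, we have
\begin{equation}\label{eq.conj}
Q_{\psi,q}(w)=Q_{-\psi,\,q+2b}(\overline w)\,.
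\end{equation}
The assumption of Theorem \ref{th.cheng} reads $q>0$ and $q+2b>0$.

For all smooth $u$ and $v$, we have
\begin{equation}\label{eq.leibniz}
2\partial(\overline uv)=\overline{au}\,v-\overline u\,a^*v\,.
\end{equation}
Wherever the two equations in \eqref{eq.system} hold, the right-hand side is real, so that the form $\re(\overline uv\,\dd\overline z)$ is closed. A local primitive $\alpha$ is called a \emph{stream function}. It is real and satisfies
\begin{equation}\label{eq.stream}
2\db\alpha=\overline uv\,,\qquad\Delta\alpha=|v|^2-q|u|^2\,.
\end{equation}

\section{Upper bound on the vorticity}\label{sec.vort}

\begin{proposition}\label{prop.vort}
Assume that $q>0$ on $\overline\Omega$ and that $Q$ has index $n$. If a zero mode $u$ is regular at the boundary, then $\vort(u)\leq2n+g$.
\end{proposition}

\subsection{Choice of test functions}
Let $\mathscr A$ be the space of holomorphic functions in $L^2(\Omega)$, and $\Pi$ the orthogonal projection on $\mathscr A$. We use the following classical fact (see \cite{ACM}). If $s\in\mathscr C(\overline\Omega)$ has no zero on $\partial\Omega$, then $f\mapsto\Pi(sf)$ is a Fredholm operator on $\mathscr A$, of index $-\wind(s,\partial\Omega)$. We define
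\[E=\{f\in\mathscr A:\ \overline fv=aw_f\ \text{ for some }w_f\in H^1_0(\Omega)\}\,.\]

\begin{lemma}\label{lem.dim}
The space $E$ contains the constants and $\dim E\geq\vort(u)+1-g$. The map $f\mapsto w_f$ is well defined and antilinear.
\end{lemma}

\begin{proof}
Choose $\Phi\in\mathscr C^\infty(\overline\Omega)$ with $2\db\Phi=\psi$, so that $a=e^{-\Phi}2\db e^\Phi$. We have $\|2\db w\|=\|\nabla w\|$ on $H^1_0(\Omega)$. Hence $a:H^1_0(\Omega)\to L^2(\Omega)$ is injective with closed range. The orthogonal complement of the range is $e^{\overline\Phi}\overline{\mathscr A}$. It follows that $E$ is the kernel of $f\mapsto\Pi(\overline ve^{\overline\Phi}f)$.

On $\partial\Omega$ we have $v=\n\,\partial_\n u$, where $\n$ is seen as a complex number, and $\wind(\n,\partial\Omega)=1-g$. The index of this Toeplitz operator is therefore $\vort(u)+1-g$. Finally, $w_1=u$.
\end{proof}

\begin{lemma}\label{lem.sum}
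For $f\in E$, we have $fu\in H^1_0(\Omega)$ and
\begin{equation}\label{eq.sum}
Q(fu)+Q(w_f)=-\int_\Omega q\,|w_f-\overline fu|^2\,.
\end{equation}
The right-hand side is negative unless $f$ is constant.
\end{lemma}

\begin{proof}
Let $t$ be the distance to $\partial\Omega$. The Cauchy estimates give $\|tf'\|\leq C\|f\|$, and $|u|\leq Ct$. So $fu\in H^1(\Omega)$ and $fu/t\in L^2(\Omega)$, whence $fu\in H^1_0(\Omega)$. Since $a(fu)=fv$,
\[Q(fu)=\|fv\|^2-\int q|fu|^2\,.\]
Since $\partial\overline f=0$, we have $a^*(\overline fv)=q\overline fu$. Thus
\[\|fv\|^2=\langle aw_f,\overline fv\rangle=\langle w_f,q\overline fu\rangle\,,\]
and
\[\int q|w_f-\overline fu|^2=\int q|w_f|^2-2\|fv\|^2+\int q|fu|^2=-Q(w_f)-Q(fu)\,.\]
If $w_f=\overline fu$, applying $a$ gives $\overline{f'}u=0$. Then $f$ is constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop.vort}}
Let $E_0$ be a complement of the constants in $E$. The Hermitian forms $f\mapsto Q(fu)$ and $f\mapsto Q(w_f)$ on $E_0$ have at most $n$ negative squares each. Hence both are nonnegative on a common subspace of codimension at most $2n$. By Lemma \ref{lem.sum}, this subspace is $\{0\}$. With Lemma \ref{lem.dim}, we get $\vort(u)-g\leq\dim E_0\leq2n$. \qed

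\subsection{Optimality}
To complete the proof of Theorem \ref{th.courant}, we construct equality cases. For $k=1$, take the Dirichlet Laplacian on a disk. Let now $j=k-1\geq1$ and $d=2j$.

\begin{enumerate}[\rm i.]
\item For large $R$, let $\Omega=D(0,2R)$, $\tau=R^{d-1/2}$ and
\[\omega(r)=\tau^{-1}\omega_0(r)+\omega_1(r/R)+\tau^{-2}\,.\]
Here $\omega_0,\omega_1\geq0$ are smooth, $\omega_0\not\equiv0$ is supported in $(0,1)$, $\omega_1=0$ on $[0,1]$, and $\omega_1=1$ near $2$. Let also
\[W=W_0(r)\bigl(1+\eta\cos((d+1)\theta)\bigr)\,,\]
where $W_0\geq0$ is smooth, non-zero and supported in $(2,3)$, and $\eta>0$ is small. For $\nu>0$, the substitution $w=\omega^{-1/2}U$ turns
\begin{equation}\label{eq.ex}
\int\omega^{-1}|2\db U|^2-\frac\tau\nu\int W|U|^2
\end{equation}
into a form $Q_{\psi,q}(w)$ with $q\geq0$. Let $G$ be the inverse of the Dirichlet operator $-4\partial\,\omega^{-1}\db$, and $T_R=\tau W^{1/2}GW^{1/2}$. By the Birman-Schwinger principle, the index of \eqref{eq.ex} is the number of eigenvalues of $T_R$ above $\nu$, and the zero modes correspond to the eigenvalue $\nu$.

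\item Set $I_l(r,s)=\int_r^s\omega(t)t^{-2l-1}\dd t$. On the mode $e^{il\theta}$, the kernel of $G$ with respect to $s\,\dd s$ is, for $r\leq s$,
\[(rs)^lI_l(s,2R)\quad(l\geq0)\,,\qquad(rs)^l\,\frac{I_l(0,r)I_l(s,2R)}{I_l(0,2R)}\quad(l<0)\,.\]
Hence, up to an operator whose norm tends to $0$, the kernel of $2\pi\tau G$ on the annulus $\{2<|z|<3\}$ is
\[\sum_{l\geq0}c_l\,\tau R^{-2l}(z\overline{z'})^l+\sum_{l\geq1}\gamma_l(z\overline{z'})^{-l}\,,\]
where $c_l=\int_1^2\omega_1t^{-2l-1}\dd t$ and $\gamma_l=\int_0^1\omega_0t^{2l-1}\dd t$. In the first sum, the $j$ terms with $l<j$ blow up and the rest tends to $0$. The second sum defines an operator $T_\infty$ independent of $R$.

For $\eta=0$, the largest eigenvalue of $T_\infty$ is simple and corresponds to $z^{-1}$. Fix $\eta$ small. This eigenvalue remains simple and stays in the symmetry sector of the modes $l\equiv-1\pmod{d+1}$. Its eigenfunction is $W^{1/2}U_\infty$, where $U_\infty$ is a series in negative powers of $z$ with a non-zero coefficient of $z^{-1}$. In particular, $\int\overline z^dWU_\infty\neq0$.

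This sector contains none of the modes $0,\dots,j-1$. By the min-max principle, for large $R$, the largest eigenvalue $\nu$ of $T_R$ in the sector is a simple eigenvalue of $T_R$ with exactly $j$ eigenvalues above it. The associated $WU$, suitably normalized, tends to $WU_\infty$ in $L^2$.

\item Let $f=WU=\sum f_l(r)e^{il\theta}$. The Fourier coefficients of $\partial_rG f$ at $r=2R$ are
\[-\omega(2R)(2R)^{-l-1}\int s^{l+1}f_l(s)\,\dd s\quad(l\geq0)\,,\qquad\mathscr O\bigl(\tau^{-1}|l|\,3^{|l|}(2R)^{-|l|-1}\bigr)\quad(l<0)\,.\]
Only $l\equiv-1\pmod{d+1}$ occur. The coefficient $l=d$ has exact order $R^{-d-1}$, and the sum of the others is $\mathscr O(R^{-d-3/2})$. So $\vort(U)=d$ for large $R$.

Fix such an $R$, add a small positive constant to $W$, and adjust $\nu$. Then $q>0$, while the index $j$ and the vorticity $d=2(k-1)$ are unchanged. \qed
\end{enumerate}

\section{Upper bound on the multiplicity}\label{sec.mult}

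In this section $q>0$, and $u$ is a zero mode of a form $Q$ of index $n$. Since $a^*v=qu$, the function $v$ cannot vanish on an open set where $u\neq0$. We fix a closed disk $D\subset\Omega$ on which $uv\neq0$, and a smaller concentric open disk $D'$. We write $L=a^*a-q$.

\subsection{Perturbations of a zero mode}

\begin{lemma}\label{lem.realize}
Let $\tilde u\in\mathscr C^\infty(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $L\tilde u=0$ outside $D'$. If $\tilde u$ is close to $u$ in $\mathscr C^\infty$, then it is a zero mode of some $Q_{\tilde\psi,\tilde q}$, where $(\tilde\psi,\tilde q)$ is close to $(\psi,q)$ in $\mathscr C^\infty$ and equal to it outside $D$.
\end{lemma}

\begin{proof}
The form $\re(\overline{\tilde u}\,a\tilde u\,\dd\overline z)$ is closed outside $D'$ and vanishes on $\partial\Omega$. By Stokes' formula, its integral over $\partial D$ is zero. So $\tilde u$ has a stream function $\alpha_1$ on $D\setminus D'$, close to a stream function $\alpha$ of $u$ on $D$. Let $\tilde\alpha=\alpha+\theta(\alpha_1-\alpha)$, where the cutoff $\theta$ equals $1$ near $\partial D$ and $0$ near $\overline{D'}$. On $D$, define
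\[\tilde v=\frac{2\db\tilde\alpha}{\overline{\tilde u}}\,,\qquad\tilde\psi=\frac{\tilde v-2\db\tilde u}{\tilde u}\,,\qquad\tilde q=\frac{|\tilde v|^2-\Delta\tilde\alpha}{|\tilde u|^2}\,.\]
By \eqref{eq.leibniz} and \eqref{eq.stream}, the system \eqref{eq.system} holds for these data, and $(\tilde\psi,\tilde q)=(\psi,q)$ near $\partial D$.
\end{proof}

\begin{lemma}\label{lem.simple}
There are arbitrarily small perturbations of $(\psi,q)$ for which the index is $n$ and the kernel is spanned by a function equal to $u$ outside $D'$.
\end{lemma}

\begin{proof}
Let $0\leq\chi\in\mathscr C_0^\infty(D')$, $\chi\not\equiv0$. Apply the construction above to $\tilde u=(1+\eps\chi)u$, with $\tilde\alpha=\alpha$. On $D$, for $w=fu$, we have
\[|aw|^2-q|w|^2=|u|^2|2\db f|^2+|f|^2\Delta\alpha+8\re(\overline f\,\db f\,\partial\alpha)\,.\]
Only the factor $|u|^2$ is changed by the perturbation. Hence the new form satisfies
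\[\tilde Q\bigl((1+\eps\chi)w\bigr)=Q(w)+\int(2\eps\chi+\eps^2\chi^2)|u|^2\,|2\db(w/u)|^2\,.\]
Suppose that $Lw=0$ and that $f=w/u$ is holomorphic on an open subset of $D'$. There, $0=L(fu)=-2f'v$. So $f$ is locally constant, and $w\in\CC u$ by unique continuation. The first order term in $\eps$ is thus positive definite on $\ker L/\CC u$, and it vanishes on $u$. For small $\eps>0$, one eigenvalue stays at $0$, the other zero eigenvalues become positive, and the $n$ negative ones stay negative.
\end{proof}

\begin{lemma}\label{lem.runge}
Assume that $\ker L=\CC u$. Let $X=\{w\in\mathscr C^\infty(\overline\Omega):w|_{\partial\Omega}=0\}$. Then
\[\mathscr R=\{\partial_\n w:\ w\in X,\ Lw\in\mathscr C_0^\infty(D')\}\]
is dense in $\mathscr C^1(\partial\Omega)$.
\end{lemma}

\begin{proof}
Let $T$ be a continuous linear form on $\mathscr C^1(\partial\Omega)$ which vanishes on $\mathscr R$. In particular $T(\partial_\n u)=0$. The map $L:X\to\mathscr C^\infty(\overline\Omega)$ has kernel $\CC u$ and range $u^\perp$. So there is a continuous linear form $y$ on $\mathscr C^\infty(\overline\Omega)$ such that $T(\partial_\n w)=y(Lw)$ for all $w\in X$.

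The form $y$ vanishes on $\mathscr C_0^\infty(D')\cap u^\perp$. After subtracting a multiple of $\langle u,\cdot\rangle$, we may assume that $y=0$ in $D'$. In $\Omega$, $y$ solves the transposed equation, so it vanishes there by unique continuation. Hence $y$ annihilates the functions that are flat on $\partial\Omega$.

The boundary is non-characteristic. By Borel's lemma, every $\varphi\in\mathscr C^\infty(\partial\Omega)$ is therefore the normal derivative of some $w\in X$ with $Lw$ flat on $\partial\Omega$. Thus $T(\varphi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th.cheng}}
The bound on $|\vort(u)|$ follows from Proposition \ref{prop.vort} and \eqref{eq.conj}. Let $M\geq2$ be the multiplicity of $\lambda$. Choose distinct points $p_1,\dots,p_{M-1}\in\partial\Omega$, and a zero mode $u$ such that $\varphi=\partial_\n u$ vanishes at all of them.

The conditions $q>0$ and $q+2b>0$ are open. By Lemma \ref{lem.simple}, we may thus assume that $\ker L=\CC u$. Every form close enough to $Q$ which has a zero mode then has index $n$.

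By Lemma \ref{lem.runge}, some $r_0\in\mathscr R$ has simple zeros at the $p_j$ and no other zero. Indeed, this is an open and non-empty condition among the $\mathscr C^1$ functions vanishing at the $p_j$. The image of $\partial\Omega\setminus\{p_j\}$ under $\varphi/r_0$ has measure zero in $\CC$. So there are arbitrarily small $\eps\in\CC$ for which $\varphi_1=\varphi+\eps r_0$ also has simple zeros at the $p_j$ and no other zero.

Choose $r_1\in\mathscr R$ with $r_1(p_j)=i\varphi_1'(p_j)$, the derivative being taken along $\partial\Omega$. In the arc length $s$ measured from $p_j$,
\[\varphi_1\pm\delta r_1=\varphi_1'(p_j)\bigl(s\pm i\delta+o(|s|+\delta)\bigr)\,.\]
For small $\delta>0$, these two functions have no zero, and
\[\wind(\varphi_1-\delta r_1,\partial\Omega)-\wind(\varphi_1+\delta r_1,\partial\Omega)=M-1\,.\]
By Lemma \ref{lem.realize}, each of them is the normal derivative of a zero mode of a form close to $Q$. Both winding numbers are therefore at most $2n+g$ in absolute value. Hence $M-1\leq4n+2g\leq4(k-1)+2g$. \qed

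\section{Oscillation in the semiclassical limit}

\subsection{Rescaling and weighted estimates}
Let $\Omega$ be simply connected. The map $F$ extends to a diffeomorphism of $\overline\DD$ onto $\overline\Omega$. We put $\varrho=h^{-1/2}$ and use the coordinate $z\in D_\varrho=D(0,\varrho)$ given by $x=F(z/\varrho)$. An eigenfunction of $\mathscr L_h^-$ for the eigenvalue $h\mu$ becomes a solution of \eqref{eq.system} in $D_\varrho$, with
\begin{equation}\label{eq.scaled}
q=\mu m\,,\qquad aa^*-a^*a=2mB\,.
\end{equation}
Here $m=|F'|^2$ and $B$ (which now stands for $B\circ F$) are evaluated at $z/\varrho$. The main step is the following statement.

\begin{proposition}\label{prop.nozero}
Let $B_0,\eps>0$, and let $(m,B)$ range over a compact subset of $\mathscr C^\infty(\overline\DD)^2$ on which $m>0$ and $B\geq B_0$. For every large enough $K$, there exists $h_0>0$ such that, for $h<h_0$ and $0<\mu\leq2B_0-\eps$, no non-trivial solution $u$ of \eqref{eq.system}, \eqref{eq.scaled} vanishes at a point of the circle $|z|=\varrho-K$.
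\end{proposition}

We write $t=\varrho-|z|$. Integrals are over $D_\varrho$, and $u,v$ are extended by zero. The derivatives of $m$ and $B$ are $\mathscr O(\sqrt h)$. On any disk of fixed radius, a gauge transformation makes $\psi$ and its derivatives uniformly bounded. Thus the local elliptic estimates hold uniformly: up to the boundary for $u$, and in the interior for $v$, which solves
\[a(m^{-1}a^*v)=\mu v\,.\]
The stream function $\alpha$ is defined on all of $D_\varrho$. We normalize it by $\alpha=0$ on $\partial D_\varrho$, where also $\nabla\alpha=0$.

Let $\mathsf P(w)=(1-|w|^2)/|1-w|^2$ and $\kappa=1-K/\varrho$, with $K\geq4$ and $\varrho\geq2K$. For $p\in\partial D_\varrho$, define
\[P(z)=P_p(z)=\frac1{2\varrho}\mathsf P(\kappa z/p)\,.\]
This function is positive and harmonic in $D(0,\varrho/\kappa)$. On $D_\varrho$ we have, with absolute constants,
\begin{equation}\label{eq.P}
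P\asymp\frac{t+K}{(K+|z-p|)^2}\,,\qquad|\nabla\log P|\leq\frac2K\,.
\end{equation}
By \eqref{eq.stream} and Green's formula,
\begin{equation}\label{eq.N}
N(p):=\int P_p\,q|u|^2=\int P_p|v|^2\,.
\end{equation}

\begin{lemma}\label{lem.agmon}
There exist $\delta,C>0$, independent of $K$, such that for $K$ large and $h$ small,
\[\int e^{\delta t}P|v|^2\leq C\int_{t\leq2}P|v|^2\leq CN(p)\,.\]
\end{lemma}

\begin{proof}
For $y\in H^1_0(D_\varrho)$ we have $\|a^*y\|^2\geq2\int mB|y|^2$. Applying this to $m^{-1/2}y$ gives $\|m^{-1/2}a^*y\|\geq(\sqrt{2B_0}-C\sqrt h)\|y\|$. For a real Lipschitz function $\chi$ with compact support in $D_\varrho$, the equation for $v$ gives
\[\|m^{-1/2}a^*(\chi v)\|^2=\mu\|\chi v\|^2+\|m^{-1/2}|\nabla\chi|v\|^2\,.\]
Hence $\frac\eps2\|\chi v\|^2\leq C\||\nabla\chi|v\|^2$. Take $\chi=\theta(t)(e^{\delta t}P)^{1/2}$, with $\theta=0$ for $t\leq1$ and $\theta=1$ for $t\geq2$. By \eqref{eq.P}, the part of $\nabla\chi$ that comes from $e^{\delta t}P$ is absorbed when $\delta$ and $1/K$ are small.
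\end{proof}

\begin{lemma}\label{lem.collar}
For all $T,\eta>0$, there exists $C_{T,\eta}$ such that, for $h$ small,
\[\int_{t\leq T}Pq|u|^2\leq(\eta+C_{T,\eta}\,\mu)N(p)\,.\]
\end{lemma}

\begin{proof}
Let $p'\in\partial D_\varrho$, $D_1=D(p',T+1)$ and $D_2=D(p',2T+2)$. On $D_2\cap D_\varrho$ we can write $a=e^{-\Phi}2\db e^\Phi$ with $|\re\Phi|\leq C_T$. The function $U=e^\Phi u$, extended by zero, belongs to $H^1(D_2)$ and satisfies $2\db U=e^\Phi v$. Subtracting a Cauchy transform, we find a holomorphic function $H$ on $D_2$ with
\[\|U-H\|_{L^2(D_2)}\leq C_T\|v\|_{L^2(D_2)}\,.\]
Let $D_2^+$ be the half of $D_2$ beyond the tangent line at $p'$, where $U=0$. For every $\eta'>0$, Montel's theorem gives a constant $C$ such that
\[\|H\|_{L^2(D_1)}\leq\eta'\|H\|_{L^2(D_2)}+C\|H\|_{L^2(D_2^+)}\]
for all holomorphic $H$. Hence, for every $\eta''>0$,
\[\|u\|^2_{L^2(D_1)}\leq\eta''\|u\|^2_{L^2(D_2)}+C_{T,\eta''}\|v\|^2_{L^2(D_2)}\,.\]
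Multiply by $\mu P(p')$, integrate over $p'$, and use \eqref{eq.P} and \eqref{eq.N}.
\end{proof}

\subsection{Low energies}\label{sec.low}

\begin{lemma}\label{lem.low}
For every large enough $K$, there exists $\mu_0>0$ such that the conclusion of Proposition \ref{prop.nozero} holds for $\mu\leq\mu_0$.
\end{lemma}

\begin{proof}
Assume that $u(\zeta)=0$, where $\zeta=\kappa p$ and $p\in\partial D_\varrho$. Write $N=N(p)>0$, and let
\[\tilde P(z)=\frac1{2\varrho}\mathsf P(z/\zeta)=\frac1{2\varrho}\re\Bigl(\frac{2\zeta}{\zeta-z}-1\Bigr)\,,\qquad S=P+\tilde P\,.\]
The function $u\overline v$ vanishes on $\partial D_\varrho$ and at $\zeta$, and $2\db(u\overline v)=|v|^2-q|u|^2$. The Cauchy-Pompeiu formula gives $\int\tilde P(|v|^2-q|u|^2)=0$. With \eqref{eq.N}, we get
\begin{equation}\label{eq.S}
\int Sq|u|^2=\int S|v|^2\,.
\end{equation}
The kernel $S$ has the following properties, with absolute constants:
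\[S\geq P\ \text{ for }t\geq K\,,\qquad|S|\leq C\Bigl(1+\frac K{|z-\zeta|}\Bigr)P\,,\qquad|S|\leq\frac{Ct}KP\ \text{ for }t\leq\frac K2\,.\]
The first holds because $\tilde P\geq0$ for $|z|\leq|\zeta|$. The second follows from \eqref{eq.P} and $|\tilde P|\leq|t-K|/|z-\zeta|^2$. For the third, note that $S=0$ on $\partial D_\varrho$ and that $|\nabla S|\leq C(K+|z-p|)^{-2}$ for $t\leq K/2$.

The singularity at $\zeta$ is integrable, and the suprema of $|u|^2$ and $|v|^2$ on $D(\zeta,1)$ are bounded by their integrals over $D(\zeta,2)$. Thus, by Lemma \ref{lem.agmon},
\[\int|S||v|^2\leq\frac CK\int tP|v|^2+CK\int_{t\geq K/2}P|v|^2\leq C\bigl(K^{-1}+Ke^{-\delta K/2}\bigr)N\,.\]
We fix $K$ so large that this is at most $N/4$. On the other hand,
\[\int Sq|u|^2\geq N-CK\int_{t\leq K+2}Pq|u|^2\,.\]
By Lemma \ref{lem.collar}, this is at least $N/2$ if $\mu\leq\mu_0(K)$. This contradicts \eqref{eq.S}.
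\end{proof}

\subsection{Edge states: proof of Proposition \ref{prop.nozero}}
We fix $K$ and $\mu_0$ as in Lemma \ref{lem.low}, and assume that $\mu\in[\mu_0,2B_0-\eps]$. Constants may now depend on $K$ and $\mu_0$.

\begin{enumerate}[\rm i.]
\item \emph{Local limits.} Since $qu=a^*v$, the interior estimates for $v$ and Lemma \ref{lem.agmon} give
\[\int e^{\delta t}P_p|u|^2\leq CN(p)\,.\]
Consider any sequence of solutions and of points $p\in\partial D_\varrho$, with $h\to0$ and normalized by $N(p)=1$. Use coordinates centered at $p$, with $y$ along the inward normal. After extraction and a change of gauge, $u$ converges locally smoothly, up to the boundary, to a solution $u_*$ of \eqref{eq.system} in the half-plane $\{y>0\}$. The limit system has
\[a=2\db+iby\,,\qquad 0<q<2b\,,\]
where the constants $(b,q)$ lie in a fixed compact subset of $\{0<q<2b\}$. Moreover $\int(1+x^2)^{-1}|u_*|^2<\infty$. By Lemma \ref{lem.half},
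\begin{equation}\label{eq.mode}
u_*=c\,e^{i\xi x}f(y)\,,\qquad f>0\text{ on }(0,\infty)\,,\quad\|f\|_{L^2}=1\,.
\end{equation}
The stream function $\alpha_*$ of $u_*$ satisfies $\alpha_*(y)\asymp|c|^2$ for $y\geq1$, uniformly in the parameters. It is enough to show that $c\neq0$ for every such limit, since $u_*(0,K)\neq0$ then.

\item \emph{Uniform consequences.} Let $M(p)=\int_{D(p,1)}|u|^2$. Arguing by contradiction with \eqref{eq.mode}, we find $c_1,C_1>0$ with the following property. For all $T\geq1$ and $\eta>0$, if $h$ is small enough, then for all $p\in\partial D_\varrho$,
\begin{gather}
c_1M(p)-\eta N(p)\leq\alpha\bigl((1-T/\varrho)p\bigr)\leq C_1M(p)+\eta N(p)\,,\label{eq.a}\\
\int_{D(p,3)}|v|^2\leq C_1M(p)+\eta N(p)\,.\label{eq.b}
\end{gather}
Fix $p_0\in\partial D_\varrho$ and write $\langle\varphi\rangle=\int_{\partial D_\varrho}P_{p_0}(p)\varphi(p)|\dd p|$. The semigroup property of the Poisson kernel gives
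\[\int_{\partial D_\varrho}P_{p_0}(p)P_p(z)|\dd p|=\frac\pi{2\varrho}\mathsf P(\kappa^2z/p_0)\leq CP_{p_0}(z)\,.\]
Hence $\langle N\rangle\leq CN(p_0)$. By Lemma \ref{lem.agmon} and \eqref{eq.b},
\[N(p_0)\leq C\int_{t\leq2}P_{p_0}|v|^2\leq C\langle M\rangle+C\eta N(p_0)\,.\]
Taking $\eta$ small, we get
\begin{equation}\label{eq.MN}
N(p_0)\leq C\langle M\rangle\,.
\end{equation}

\item \emph{The amplitude does not vanish.} Let $T\geq2$ and $\zeta'=(1-2T/\varrho)p_0$. Let $\omega$ and $G$ be the harmonic measure and the Green function of $D(0,\varrho-T)$ with pole $\zeta'$. Since $\Delta\alpha\leq|v|^2$,
\[\alpha(\zeta')\geq\int\alpha\,\dd\omega-\int_{t>T}G|v|^2\,.\]
At the point $(1-T/\varrho)p$, the density of $\omega$ is comparable to $T/(T+|p-p_0|)^2$. It thus lies between $c\,T^{-1}P_{p_0}(p)$ and $CTP_{p_0}(p)$. By \eqref{eq.a} and \eqref{eq.MN},
\[\int\alpha\,\dd\omega\geq\bigl(c\,T^{-1}-CT\eta\bigr)N(p_0)\,.\]
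Moreover $4\pi G\leq\log(1+4Tt/|z-\zeta'|^2)$, so that $G\leq CT^3P_{p_0}$ outside $D(\zeta',1)$. On $D(\zeta',1)$ we use the interior estimate for $v$. With Lemma \ref{lem.agmon}, we obtain
\[\int_{t>T}G|v|^2\leq CT^3e^{-\delta T}N(p_0)\,.\]
Choose $T$ large and then $\eta$ small. We get $\alpha(\zeta')\geq c'N(p_0)$ for some $c'>0$ and all small $h$. The upper bound in \eqref{eq.a}, used with $2T$ and $\eta=c'/2$, gives
\[M(p_0)\geq\frac{c'}{2C_1}N(p_0)\,.\]
Since $p_0$ is arbitrary, the constant $c$ in \eqref{eq.mode} is never zero. \qed
\end{enumerate}

\subsection{Proof of Theorem \ref{th.sturm}}
We may assume that $\eps\leq B_0$ and $F(0)=0$. By Proposition \ref{prop.nozero}, no eigenfunction under consideration vanishes on $\Gamma_h$. An eigenspace of dimension two or more would contain a non-zero function vanishing at a prescribed point of $\Gamma_h$. This proves (i) and the first part of (ii).

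It remains to compute the winding number. The diamagnetic inequality gives
\[\operatorname{Tr}e^{-\mathscr L_h^-/h}\leq\frac{e^{\max B}|\Omega|}{4\pi h}\,,\]
so the indices under consideration satisfy $k\leq C_0/h$. Extend $B$ smoothly to $\RR^2$, with $B\geq B_0-\eps/4$ everywhere and $B=B_0$ outside a compact set. By scaling, there is $\ell>0$ such that, for the constant field $B_0$, the first eigenvalue of $\mathscr L_h^-$ on a disk of radius $\ell\sqrt h$ is at most $B_0h$. Choose $R$, independent of $h$, such that $D(0,R)$ contains $\overline\Omega$ and, for small $h$, at least $C_0/h$ disjoint disks of radius $\ell\sqrt h$ on which $B=B_0$. We deform the data in two steps.

First, we enlarge $\Omega$ to $D(0,R)$ through an increasing family of smooth simply connected domains, continuous in the $\mathscr C^\infty$ sense. For instance, follow the level curves of the exterior conformal map until they are star-shaped, and then interpolate radially, increasing $R$ if necessary. During this step $\lambda_k(h)$ does not increase.

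Second, we replace $B$ by $(1-s)B+sB_0$, $s\in[0,1]$. During this step, the disjoint disks and the min-max principle give $\lambda_k(h)\leq B_0h$.

The normalized conformal maps vary continuously in $\mathscr C^\infty(\overline\DD)$. So the pairs $(m,B)$ along the path form a compact family which is independent of $h$. We apply Proposition \ref{prop.nozero} to this family, with $B_0-\eps/4$ and $\eps/2$ in place of $B_0$ and $\eps$. Along the whole path, the $k$-th eigenvalue is simple and its eigenfunction does not vanish on the corresponding curve $\Gamma_h$. The winding number is therefore constant. At the end of the path, it equals $k-1$ by Lemma \ref{lem.disk}. \qed

\appendix
\section{The half-plane}

\begin{lemma}\label{lem.half}
Let $a=2\db+iby$ and let $q\in(0,2b)$ be constant. Let $u$ solve \eqref{eq.system} in $\{y>0\}$, with $\int(1+x^2)^{-1}|u|^2<\infty$. Then $u=ce^{i\xi x}f(y)$, where $\xi$ and the normalized function $f>0$ depend only on $(b,q)$, and continuously so. The stream function vanishing at $y=0$ is $|c|^2$ times a bounded, strictly increasing function of $y$.
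\end{lemma}

\begin{proof}
The Fourier transform in $x$ reduces $a^*a$ to the Dirichlet operators
\[-\partial_y^2+(by+\xi)^2-b\quad\text{on }(0,\infty)\,.\]
Their first eigenvalue is an increasing diffeomorphism from $\RR$ onto $(0,\infty)$, and their other eigenvalues exceed $2b$; see \cite{DP}. So $q$ lies in the spectrum for exactly one value of $\xi$.

The transform of $u$ belongs to $H^{-1}(\RR;L^2(0,\infty))$ and is supported at this value. It is therefore a Dirac mass times a multiple of the positive ground state $f$.

We have $v=ice^{i\xi x}\tilde f$, where $\tilde f=f'+(by+\xi)f$, and $\alpha'=|c|^2f\tilde f$. With $\Theta=by^2/2+\xi y$, the equation $a^*v=qu$ reads
\[(e^{-\Theta}\tilde f)'=-qe^{-\Theta}f<0\,.\]
Since $e^{-\Theta}\tilde f\to0$ at infinity, we get $\tilde f>0$. Finally, $f\tilde f$ is integrable.
\end{proof}

\section{The disk with constant field}

\begin{lemma}\label{lem.disk}
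Let $\Omega=D(0,R)$ and $B=B_0>0$. If $\lambda_k(h)<2B_0h$, then in the radial gauge its eigenfunction is $z^{k-1}$ times a radial function which is positive in $\Omega$.
\end{lemma}

\begin{proof}
We decompose $\mathscr L_h^-$ according to the angular momentum $l$, and compare each sector with the same sector in the plane. Only the first eigenvalue $h\mu_l$ of a sector $l\geq0$ can lie below $2B_0h$. With $e(r)=e^{-B_0r^2/2h}$ and $u=z^le^{1/2}\gamma(r)$, we have
\[\mu_l=\min_{\gamma(R)=0}\frac{h\int r^{2l+1}e\,|\gamma'|^2\,\dd r}{\int r^{2l+1}e\,|\gamma|^2\,\dd r}\,.\]
Let $\gamma>0$ be the minimizer for $l+1$. Its equation shows that $\gamma'<0$, and that
\[\int r^{2l+1}e\,(h\gamma'^2-\mu_{l+1}\gamma^2)\,\dd r=h\int r^{-2}(r^{2l+3}e\gamma\gamma')'\,\dd r=2h\int r^{2l}e\gamma\gamma'\,\dd r<0\,.\]
Hence $\mu_l<\mu_{l+1}$.
\end{proof}

\begin{remark}\label{rem.opt}
The first eigenvalue $h\mu_{-1}$ of the sector $l=-1$ satisfies $\mu_{-1}\to2B_0$ as $h\to0$. For fixed $l\geq0$ we have $\mu_l\to0$ as $h\to0$, while $\mu_l\to\infty$ as $l\to\infty$ for fixed $h$. By continuity, there are arbitrarily small $h$ such that $\mu_l=\mu_{-1}$ for some $l\geq0$. So Theorem \ref{th.sturm} is false if $2B_0-\eps$ is replaced by $2B_0+\eps$.
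\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} S.~Axler, J.~B. Conway and G.~McDonald. Toeplitz operators on Bergman spaces. \emph{Canad. J. Math.} 34, 1982.

\bibitem{BLRS} J.-M. Barbaroux, L.~Le Treust, N.~Raymond and E.~Stockmeyer. On the semiclassical spectrum of the Dirichlet-Pauli operator. \emph{J. Eur. Math. Soc.} 23, 2021. arXiv:1810.03344.

\bibitem{Besson} G.~Besson. Sur la multiplicit\'e de la premi\`ere valeur propre des surfaces riemanniennes. \emph{Ann. Inst. Fourier} 30, 1980.

\bibitem{CLZ} Z.~Chen, C.-G. Long and S.~Zhang. Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains. arXiv:2611.39408.

\bibitem{Cheng} S.-Y. Cheng. Eigenfunctions and nodal sets. \emph{Comment. Math. Helv.} 51, 1976.

\bibitem{CT} Y.~Colin de Verdi\`ere and N.~Torki. Op\'erateur de Schr\"odinger avec champ magn\'etique. \emph{S\'emin. Th\'eor. Spectr. G\'eom. Grenoble} 11, 1992--1993.

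\bibitem{DP} S.~De Bi\`evre and J.~V. Pul\'e. Propagating edge states for a magnetic Hamiltonian. \emph{Math. Phys. Electron. J.} 5, 1999.

\bibitem{Elton} D.~M. Elton. Approximate zero modes for the Pauli operator on a region. arXiv:1408.3678.

\bibitem{Erdos} L.~Erd\H os. Spectral shift and multiplicity of the first eigenvalue of the magnetic Schr\"odinger operator in two dimensions. \emph{Ann. Inst. Fourier} 52(6):1833--1874, 2002.

\bibitem{FLRV} R.~Fahs, L.~Le Treust, N.~Raymond and S.~V\~u Ng\d oc. Boundary states of the Robin magnetic Laplacian. \emph{Doc. Math.} 29, 2024.

\bibitem{FM} S.~D. Fisher and C.~A. Micchelli. Optimal sampling of holomorphic functions. II. \emph{Math. Ann.} 273, 1985.

\bibitem{GPS} B.~Gustafsson, M.~Putinar and H.~S. Shapiro. Restriction operators, balayage and doubly orthogonal systems of analytic functions. \emph{J. Funct. Anal.} 199, 2003.

\bibitem{HHOO} B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~P. Owen. Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains. \emph{Comm. Math. Phys.} 202, 1999.

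\bibitem{HKS} B.~Helffer, H.~Kova\v r\'\i k and M.~P. Sundqvist. On the semi-classical analysis of the groundstate energy of the Dirichlet Pauli operator III: magnetic fields that change sign. arXiv:1710.07022.

\bibitem{HS1} B.~Helffer and M.~Persson Sundqvist. On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator. \emph{J. Math. Anal. Appl.} 449(1):138--153, 2017.

\bibitem{HS2} B.~Helffer and M.~Persson Sundqvist. On the semi-classical analysis of the groundstate energy of the Dirichlet Pauli operator in non-simply connected domains. arXiv:1702.02404.

\bibitem{HSV} M.~Hitrik, J.~Sj\"ostrand and M.~Vogel. Weyl laws for exponentially small singular values of the $\overline\partial$ operator. arXiv:2505.07292.

\bibitem{LB} E.~Lavigne Bon. Semiclassical spectrum of the Dirichlet-Pauli operator on an annulus. arXiv:2205.15152.

\bibitem{Ros} A.~Ros. One-sided complete stable minimal surfaces. \emph{J. Differential Geom.} 74, 2006.

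\bibitem{Zhang} Y.~Zhang. Upper bounds for the number of zeros of Dirac eigenspinors on planar domains with infinite mass boundary conditions. arXiv:2611.35629.

\end{thebibliography}

\end{document}
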